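\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asmp}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Well-posedness of magnetic Schr\"odinger equations]{A Short Proof of Modulation Space Well-posedness for Magnetic Schr\"odinger Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\pagestyle{plain}

\begin{abstract}
We give a short proof of the well-posedness theorem of Frey and Weng for magnetic Schr\"odinger equations on the modulation spaces $M^{2,p}_A(\R^d)$. The unbounded part of the error in the wavepacket approximation is a real multiplier, and we absorb it into the phase of the packets. The remaining error is a bounded operator, so one Volterra series gives the solution for all times and all $p$.

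One hypothesis has to be corrected. The theorem is printed with a lower bound on the symbol, while its proof uses a lower bound on the gradient of the symbol. We work under the latter. We also show that the printed statement is true for $p=2$ and false for every $p\neq2$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a dimension $d\ge2$ and a time $T>0$. This article concerns the Cauchy problem
\begin{equation}\label{eq:CP}
i\partial_tu=H(t)u,\qquad u(0)=u_0,\qquad H(t):=\Op^A(h(t)),
\end{equation}
on $[0,T]\times\R^d$. Here $A$ is a vector potential and $\Op^A$ is the magnetic Weyl quantization of \cite{MP,IMP},
\begin{equation}\label{eq:Op}
\Op^A(a)u(y):=(2\pi)^{-d}\iint e^{i(y-y')\cdot\eta+i\varphi^A(y,y')}\,a(\tfrac{y+y'}2,\eta)\,u(y')\,dy'd\eta,
\end{equation}
where $\varphi^A(y,y'):=(y-y')\cdot\int_0^1A(y'+s(y-y'))\,ds$. The model case is $h=\frac12|\eta|^2+V(t;y)$, for which $H=\frac12(-i\partial-A)^2+V$.

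The data are taken in the magnetic modulation spaces of Frey and Weng \cite{FW}. With $g(y):=(2\pi)^{-d/2}\pi^{-d/4}e^{-|y|^2/2}$, put
\[
g^A_{x,\xi}(y):=e^{i\xi\cdot(y-x)+i\varphi^A(y,x)}g(y-x),\qquad
\calT^Au(x,\xi):=\int\overline{g^A_{x,\xi}}\,u\,dy .
\]
For $m\in\R$ and $1\le p<\infty$, the space $M^{m,p}_A$ consists of all $u\in\calS'(\R^d)$ with
\[
\|u\|_{M^{m,p}_A}:=\big\|(1+|x|^2+|\xi|^2)^{m/2}\,\calT^Au\big\|_{L^p(\R^{2d})}<\infty .
\]
For $p=\infty$ it is the closure of $\calS(\R^d)$ in this norm. We omit the index $m$ when $m=0$, and the index $A$ when $A=0$.

The $L^2$ theory for unbounded potentials is due to Yajima \cite{Ya}; see also Doi \cite{Doi05}. Without a magnetic field, bounds on modulation spaces were obtained in \cite{BGOR,KKI,CNR}, among others. Kato and Muramatsu \cite{KM} proved a priori bounds on $M^p$ for sublinear vector potentials. The closest work is \cite{FW}, which treats \eqref{eq:CP} under the following assumptions.

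\begin{asmp}\label{as:B}
The field $B=(B_{jk})$ is a smooth, real, closed and bounded $2$-form. For some $\epsilon>0$,
\begin{equation}\label{eq:Bdecay}
|\partial^\alpha B_{jk}(y)|\le C_\alpha\la y\ra^{-1-\epsilon},\qquad|\alpha|\ge1 .
\end{equation}
The potential is $A_j(y):=-\sum_k\int_0^1sy_kB_{jk}(sy)\,ds$ (the transversal gauge).
\end{asmp}

\begin{asmp}\label{as:h}
The symbol $h\in C^1(\R,C^\infty(\R^{2d}))$ is real. All derivatives of $h$ and of $\dot h=\partial_th$ of order at least two in $(y,\eta)$ are bounded, uniformly in $t$.
\end{asmp}

In addition, $h$ is required to be of second order in $\eta$. In \cite[Assumption 1.3]{FW} this is expressed as follows: for each $t$ there is $c>0$ with
\begin{equation}\label{eq:printed}
|h(t;0,\eta)|\ge c|\eta|^2 .
\end{equation}
The main result \cite[Theorem 1.5]{FW} then asserts the following for $1\le p\le\infty$.
\begin{quote}
$(\mathrm W_p)$\ For each $u_0\in M^{2,p}_A$, problem \eqref{eq:CP} has exactly one solution $u\in W^{1,1}([0,T],M^p_A)$ with $u(t)\in M^{2,p}_A$ for all $t$, and $\|u(t)\|_{M^{2,p}_A}\le C\|u_0\|_{M^{2,p}_A}$.
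\end{quote}

This statement cannot be proved verbatim, because it has a counterexample (Theorem \ref{thm:printed} below). The proof in \cite{FW} uses \eqref{eq:printed} at the start of the proof of Lemma 5.3, to infer a bound $|\partial_\eta h(y,\eta)|\ge\big||\eta|-|b\cdot y+C|\big|$. That inference is not valid in general. We therefore express ``second order'' by the following weaker form of the bound that is used there: for each $t$ there are $c,C>0$ with
\begin{equation}\label{eq:second}
|\partial_\eta h(t;0,\eta)|\ge c|\eta|-C .
\end{equation}
Condition \eqref{eq:printed} does imply \eqref{eq:second} if $h(t;0,\cdot)$ is a polynomial or is convex. Moreover, \eqref{eq:second} holds in the model case, and also for indefinite nondegenerate quadratic forms. Our main result is $(\mathrm W_p)$ under this condition, with an arbitrary weight.

\begin{thm}\label{thm:main}
Suppose that Assumptions \ref{as:B} and \ref{as:h} and condition \eqref{eq:second} hold. Let $1\le p\le\infty$, $m\in\R$ and $u_0\in M^{m,p}_A$. Then \eqref{eq:CP} has a solution
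\[
u\in C([0,T],M^{m,p}_A)\cap C^1([0,T],M^{m-2,p}_A),
\]
which is unique in $W^{1,1}([0,T],M^{m-2,p}_A)$ and satisfies
\[
\|u(t)\|_{M^{m,p}_A}\le C_{T,h,B,m}\|u_0\|_{M^{m,p}_A}.
\]
In particular, $(\mathrm W_p)$ holds for all $1\le p\le\infty$.
\end{thm}

The same proof covers the time-dependent fields of \cite[Theorem 1.7]{FW}.

\begin{thm}\label{thm:time}
Let $B\in C^1(\R,C^\infty(\R^d))$, and suppose that $B(t)$ and $\dot B(t)$ satisfy Assumption \ref{as:B} uniformly in $t$. Then Theorem \ref{thm:main} holds for $H(t)=\Op^{A(t)}(h(t))$. The spaces $M^{m,p}_{A(t)}$ all coincide, with uniformly equivalent norms.
\end{thm}

The next result settles the statement as it is printed. It is proved in Section \ref{sec:printed} and is not needed for the two theorems above.

\begin{thm}\label{thm:printed}
\begin{enumerate}[(i)]
\item $(\mathrm W_2)$ holds under Assumptions \ref{as:B} and \ref{as:h} alone.
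\item There are $B$ and $h$ satisfying Assumptions \ref{as:B} and \ref{as:h} and condition \eqref{eq:printed} such that, for $T=2\pi$, $(\mathrm W_p)$ fails for every $p\ne2$.
\end{enumerate}
\end{thm}

We now describe the method. If a Gaussian of fixed shape is moved along a classical trajectory $x^t$, it solves the equation up to an error of size $1+|\dot x^t|\la x^t\ra^{-1-\epsilon}$. This is not bounded on phase space; only its time integral is. In \cite{KM,FW} the error is made small by narrowing the Gaussian and shortening the time interval. In \cite{FW} this calls for kernel estimates that track the width, a space with the time integral inside the phase space norm, and two endpoint bounds followed by interpolation.

The unbounded part of the error is, however, multiplication by a real function. We remove it exactly by putting its time integral into the phase of the packet. The profile of the packet then stays in a bounded subset of $\calS$, and the error operator is bounded on $M^{m,p}$ at each time. No smallness, rescaling, auxiliary space or interpolation is needed. The bound on the time integral, which goes back to \cite[Lemma 2.1]{Ya} and is proved in \cite{FW} by a bootstrap argument with several cases, follows here from one differential inequality.

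The scheme of a wavepacket parametrix corrected by a Volterra equation is that of Smith \cite{Sm} and Tataru \cite{Ta}, and it is also the scheme of \cite{FW}. Time-dependent windows appear in \cite{KKI,KM}. Integrating a first-order term along trajectories is a classical device for Schr\"odinger type equations \cite{Mi}, and the function $q$ in Lemma \ref{lem:path} is a variant of Doi's escape function \cite{Doi94}. No result of \cite{FW} is used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
We write $D=-i\partial$, $\la x\ra=(1+|x|^2)^{1/2}$ and $\la u,v\ra=\int\bar uv$. We often use Peetre's inequality $\la x+y\ra^s\lesssim\la x\ra^s\la y\ra^{|s|}$. All times lie in $[0,T]$. Implicit constants may depend on $d,T,h,B$ and on orders of derivatives and weights, but not on $p$, the times or the phase space variables.

For $z=(x,\zeta)\in\R^{2d}$ let
\[
\pi_zf(y):=e^{i\zeta\cdot(y-x)}f(y-x).
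\]
The variable of the profile $f$ is called $w$, so that $w=y-x$. We say that $f_z=O(\la z\ra^\ell)$ in $\calS$ if the functions $\la z\ra^{-\ell}f_z$ form a bounded subset of $\calS=\calS(\R^d)$.

By Assumption \ref{as:h}, the first derivatives of $h$ and $\dot h$ grow at most linearly in $(y,\eta)$. In particular, $|\partial_\eta h(t;0,\eta)-\partial_\eta h(s;0,\eta)|\lesssim|t-s|\la\eta\ra$. By compactness, the constants in \eqref{eq:second} can therefore be chosen uniformly on $[0,T]$.

\subsection{Magnetic potential and phase}
The transversal gauge satisfies $\partial_jA_k-\partial_kA_j=B_{jk}$. We differentiate its defining integral and use that $B$, its derivatives, and $|y|\,\partial^\alpha B(y)$ for $|\alpha|\ge1$ are bounded. This gives
\begin{equation}\label{eq:A}
A(0)=0,\qquad\|\partial^\alpha A\|_\infty<\infty\quad\text{for }|\alpha|\ge1 .
\end{equation}
Define
\[
A_x(w):=A(x+w)-A(x),\qquad\rho_x(w):=A_x(w)-(w\cdot\partial)A(x).
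\]
By \eqref{eq:A}, these functions and all their $w$-derivatives are $O(\la w\ra)$, uniformly in $x$. From the definition of $\varphi^A$,
\begin{equation}\label{eq:phi}
\varphi^A(x+w,x+w')=A(x)\cdot(w-w')+\varphi^{A_x}(w,w').
\end{equation}
Finally we set
\[
h_A(t;z):=h(t;x,\zeta-A(x)),
\]
so that $|h_A|\lesssim\la z\ra^2$ and $|\partial_zh_A|\lesssim\la z\ra$.

\section{Magnetic Pseudo-differential Operators}

We need one estimate for oscillatory integrals. In the following lemma $A$ is an arbitrary smooth real potential.

\begin{lem}\label{lem:S}
Let $\ell\ge0$, and suppose that $|\partial^\alpha A(y)|\le C_\alpha\la y\ra$ and $|\partial^\alpha a(z)|\le C_\alpha\la z\ra^\ell$ for all $\alpha$. Then $\Op^A(a)$ is continuous on $\calS$, with bounds that depend only on $\ell$ and the $C_\alpha$.
\end{lem}

\begin{proof}
Put $b:=e^{i\varphi^A(y,y')}a(\frac{y+y'}2,\eta)u(y')$. Each derivative of $\varphi^A$ is $O(\la y\ra^2\la y'\ra^2)$. Hence, for every $L$ and up to a seminorm of $u$,
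\[
|\partial_{y,y'}^\beta\partial_\eta^\gamma b|\lesssim\la\eta\ra^\ell\la y\ra^{\ell+2|\beta|}\la y'\ra^{-L}.
\]
Fix $\alpha$ and an integer $J$ with $2J>\ell+|\alpha|+d$. Integrating by parts, first in $y'$ and then in $\eta$, we write $(2\pi)^d\Op^A(a)u(y)$ as
\[
\iint e^{i(y-y')\cdot\eta}\la y-y'\ra^{-2N}(1-\Delta_\eta)^N\big[\la\eta\ra^{-2J}(1-\Delta_{y'})^Jb\big]\,dy'd\eta .
\]
Apply $\partial_y^\alpha$ under the integral and take $L=2N+d+1$. Since $\la y-y'\ra^{-1}\la y'\ra^{-1}\lesssim\la y\ra^{-1}$, the result is $O(\la y\ra^{\ell+4J+2|\alpha|-2N})$. The integer $N$ is arbitrary, so the lemma follows.
\end{proof}

By dominated convergence in the last integral, $\Op^A(a)u\in\calS$ depends continuously on any parameters on which $A,a\in C^\infty$ and $u\in\calS$ depend continuously, provided the bounds hold locally uniformly. Since $\varphi^A$ is antisymmetric and $h$ is real, $H(t)$ is symmetric on $\calS$. It extends to $\calS'$ by duality.

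\begin{lem}\label{lem:taylor}
With $h_A$ and its derivatives evaluated at $(t;z)$, we have
\begin{equation}\label{eq:taylor}
H(t)\pi_z=\pi_z\Big(h_A+\partial_xh_A\cdot w+\partial_\zeta h_A\cdot\big(D-\rho_x(w)\big)+R_{t,z}\Big),
\end{equation}
where the operators $R_{t,z}$ are continuous on $\calS$, uniformly in $t$ and $z$.
\end{lem}

\begin{proof}
Let $\xi:=\zeta-A(x)$. A translation of the variables in \eqref{eq:Op}, together with \eqref{eq:phi}, gives
\[
H(t)\pi_z=\pi_z\Op^{A_x}\big(h(t;x+\cdot,\xi+\cdot)\big).
\]
Expand at $(x,\xi)$:
\[
h(t;x+w,\xi+\eta)=h+\partial_yh\cdot w+\partial_\eta h\cdot\eta+r_{t,z}(w,\eta).
\]
By Assumption \ref{as:h}, $r_{t,z}$ and all its derivatives are $O(\la(w,\eta)\ra^2)$, uniformly in $t,z$. So Lemma \ref{lem:S} applies uniformly to $R_{t,z}:=\Op^{A_x}(r_{t,z})$. By Fourier inversion, $\Op^{A_x}(w_j)=w_j$ and $\Op^{A_x}(\eta_j)=D_j-(A_x)_j$. Formula \eqref{eq:taylor} now follows from $\partial_\zeta h_A=\partial_\eta h$ and $\partial_xh_A\cdot w=\partial_yh\cdot w-\partial_\eta h\cdot(w\cdot\partial)A(x)$.
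\end{proof}

\section{Wavepackets and Modulation Spaces}\label{sec:mod}

Let $\calT u(z):=\la\pi_zg,u\ra$ be the ordinary wavepacket transform. We use the following standard facts \cite[Chapters 3 and 11]{Gr}. The map $\calT$ is an isometry on $L^2$ and is continuous from $\calS(\R^d)$ to $\calS(\R^{2d})$. The inversion formula $u=\int\calT u(z)\,\pi_zg\,dz$ holds in $\calS$ and in $\calS'$. Each $M^{m,p}$ is a Banach space in which $\calS$ is dense. For fixed $p$, the norms of $M^{m,p}$, $m\in\R$, characterize $\calS$ and define its topology.

\begin{lem}\label{lem:synth}
Let $\chi$ be a volume-preserving diffeomorphism of $\R^{2d}$ with $\la\chi(z)\ra\simeq\la z\ra$. Let $z\mapsto f_z\in\calS$ be continuous, with $f_z=O(\la z\ra^\ell)$ in $\calS$. Then
\[
\Big\|\int U(z)\,\pi_{\chi(z)}f_z\,dz\Big\|_{M^{m,p}}\lesssim\big\|\la z\ra^{m+\ell}U\big\|_{L^p}.
\]
In particular, $u\mapsto\int\calT u(z)\,\pi_{\chi(z)}f_z\,dz$ preserves $\calS$ and is bounded from $M^{m+\ell,p}$ to $M^{m,p}$.
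\end{lem}

\begin{proof}
For every $N$,
\begin{equation}\label{eq:overlap}
|\la\pi_{z'}g,\pi_{\chi(z)}f_z\ra|=|\calT f_z(z'-\chi(z))|\lesssim\la z\ra^\ell\la z'-\chi(z)\ra^{-N}.
\end{equation}
Moreover, $\la z'\ra^m\lesssim\la z\ra^m\la z'-\chi(z)\ra^{|m|}$. So the weighted transform of the integral is dominated by the convolution of $\la\cdot\ra^{|m|-N}$ with $(\la\cdot\ra^{m+\ell}|U|)\circ\chi^{-1}$. Young's inequality concludes the proof.
\end{proof}

\begin{cor}\label{cor:spaces}
\begin{enumerate}[(i)]
\item $M^{m,p}_A=M^{m,p}$, with equivalent norms.
\item $H(t):M^{m,p}\to M^{m-2,p}$ is uniformly bounded and strongly continuous in $t$.
\end{enumerate}
\end{cor}

\begin{proof}
(i) The shear $\kappa(x,\xi):=(x,\xi+A(x))$ preserves volume, and $\la\kappa(z)\ra\simeq\la z\ra$. By \eqref{eq:phi}, $g^A_z=\pi_{\kappa(z)}f_z$, where the profiles $f_z(w)=e^{i\varphi^{A_x}(w,0)}g(w)$ are bounded in $\calS$. Fourier inversion in $\xi$ gives $u=\int\calT^Au(z)\,g^A_z\,dz$ on $\calS$, and hence on $\calS'$ by duality. Lemma \ref{lem:synth} thus yields $\|u\|_{M^{m,p}}\lesssim\|u\|_{M^{m,p}_A}$.

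Conversely, the inversion formula for $\calT$ and \eqref{eq:overlap} give $|\calT^Au|\lesssim(\la\cdot\ra^{-N}*|\calT u|)\circ\kappa$. The reverse bound follows from the inequalities of Peetre and Young.

(ii) By \eqref{eq:taylor}, $H(t)\pi_zg=\pi_zf_z$ with $f_z=O(\la z\ra^2)$ in $\calS$. Now use the inversion formula and Lemma \ref{lem:synth}. Strong continuity holds on $\calS$ and extends by density.
\end{proof}

The proof of (i) also applies to the rescaled Gaussians allowed in \cite{FW}. From now on we work in $M^{m,p}$.

\section{Phase Space Flow}

Let $\chi_{t,s}$ be the flow of Hamilton's equations
\[
\dot x=\partial_\zeta h_A(t;x,\zeta),\qquad\dot\zeta=-\partial_xh_A(t;x,\zeta).
\]
Since $|\dot z|\lesssim\la z\ra$, Gronwall's inequality shows that the flow exists on $[0,T]$ and that $\la\chi_{t,s}(z)\ra\simeq\la z\ra$. It preserves volume by Liouville's theorem.

\begin{lem}\label{lem:path}
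If \eqref{eq:second} holds, then uniformly over all trajectories
\[
\int_0^T|\dot x|\,\la x\ra^{-1-\epsilon}\,dt\lesssim1 .
\]
\end{lem}

\begin{proof}
Put $\xi:=\zeta-A(x)$ and $E:=(\la x\ra^2+|\dot x|^2)^{1/2}$. We have $\dot x=\partial_\eta h(t;x,\xi)=\partial_\eta h(t;0,\xi)+O(|x|)$, so \eqref{eq:second} gives $\la z\ra\lesssim E$. Since $|\dot x|+|\dot\xi|\lesssim\la z\ra$, it follows that
\begin{equation}\label{eq:acc}
\ddot x=\partial_\eta\dot h+\partial_y\partial_\eta h\;\dot x+\partial_\eta^2h\;\dot\xi=O(E),
\end{equation}
and therefore $|\dot E|\lesssim E$. The functions
\[
F(r):=\int_0^r\la\sigma\ra^{-1-\epsilon}d\sigma,\qquad q:=\frac1E\sum_{j=1}^dF(x_j)\,\dot x_j
\]
are bounded. By \eqref{eq:acc},
\[
\dot q=\frac1E\sum_{j=1}^d\la x_j\ra^{-1-\epsilon}\dot x_j^2+O(1)\ge\la x\ra^{-1-\epsilon}\frac{|\dot x|^2}E-C .
\]
As $|\dot x|\le E\le\la x\ra+|\dot x|^2/E$, we obtain $|\dot x|\la x\ra^{-1-\epsilon}\le\dot q+C+1$. Now integrate over $[0,T]$.
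\end{proof}

\section{Phase Space Approximation}

Given $s$ and $z$, write $z^\tau=(x^\tau,\zeta^\tau):=\chi_{\tau,s}(z)$. We let the profile of the packet evolve according to
\begin{equation}\label{eq:theta}
\begin{gathered}
f_{t,s,z}:=e^{i\theta}g,\\
\theta(w):=\int_s^t\Big(\zeta^\tau\cdot\dot x^\tau-h_A(\tau;z^\tau)+\dot x^\tau\cdot\rho_{x^\tau}(w)\Big)\,d\tau .
\end{gathered}
\end{equation}
The first two terms give the classical action. The last term removes the unbounded error.

\begin{lem}\label{lem:packet}
The profiles $f_{t,s,z}$ form a bounded subset of $\calS$, and
\begin{equation}\label{eq:packet}
(\partial_t+iH(t))\,\pi_{z^t}f_{t,s,z}=i\,\pi_{z^t}R_{t,z^t}f_{t,s,z}.
\end{equation}
\end{lem}

\begin{proof}
Write $f=f_{t,s,z}$. By the chain rule, and by \eqref{eq:taylor} combined with Hamilton's equations,
\begin{align*}
\partial_t\,\pi_{z^t}f&=i\,\pi_{z^t}\big(\dot\zeta^t\cdot w-\dot x^t\cdot D-\zeta^t\cdot\dot x^t+\partial_t\theta\big)f,\\
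iH(t)\,\pi_{z^t}f&=i\,\pi_{z^t}\big(-\dot\zeta^t\cdot w+\dot x^t\cdot D+h_A-\dot x^t\cdot\rho_{x^t}+R_{t,z^t}\big)f .
\end{align*}
Adding these identities gives \eqref{eq:packet}.

Next, the $k$-th component of $\partial_{w_j}\rho_x(w)$ is $\partial_jA_k(x+w)-\partial_jA_k(x)$. Insert $\partial_jA_k=B_{jk}+\partial_kA_j$. In \eqref{eq:theta}, the terms containing $\partial_kA_j$ add up to a total derivative in $\tau$, so
\begin{equation}\label{eq:dtheta}
\partial_{w_j}\theta=\Big[A_j(x^\tau+w)-A_j(x^\tau)\Big]_{\tau=s}^{\tau=t}
+\sum_k\int_s^t\dot x^\tau_k\big(B_{jk}(x^\tau+w)-B_{jk}(x^\tau)\big)\,d\tau .
\end{equation}
The first term and all its $w$-derivatives are $O(\la w\ra)$. For the second, \eqref{eq:Bdecay}, the mean value theorem and Peetre's inequality give
\[
\big|\partial_w^\alpha\big(B_{jk}(x+w)-B_{jk}(x)\big)\big|\lesssim\la x\ra^{-1-\epsilon}\la w\ra^{2+\epsilon},\qquad|\alpha|\ge0 .
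\]
By Lemma \ref{lem:path}, $|\partial^\alpha\theta(w)|\lesssim\la w\ra^{2+\epsilon}$ for all $|\alpha|\ge1$, uniformly in $t,s,z$. Since $\theta$ is real, $e^{i\theta}g$ is bounded in $\calS$.
\end{proof}

\begin{prop}\label{prop:param}
The operators
\begin{align*}
P(t,s)u&:=\int\calT u(z)\,\pi_{z^t}f_{t,s,z}\,dz,\\
K(t,s)u&:=-i\int\calT u(z)\,\pi_{z^t}R_{t,z^t}f_{t,s,z}\,dz
\end{align*}
are uniformly bounded on $M^{m,p}$ and strongly continuous in $(t,s)$. For $u\in M^{m,p}$, the function $t\mapsto P(t,s)u$ is $C^1$ with values in $M^{m-2,p}$, and
\begin{equation}\label{eq:param}
P(s,s)=\operatorname{Id},\qquad(\partial_t+iH(t))P(t,s)=-K(t,s).
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:packet} and \ref{lem:taylor}, both families of profiles are bounded in $\calS$. The uniform bounds thus follow from Lemma \ref{lem:synth} with $\chi=\chi_{t,s}$ and $\ell=0$. The identity $P(s,s)=\operatorname{Id}$ is the inversion formula.

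Let $u\in\calS$, so that $\calT u$ decays rapidly. The packets and their $t$-derivatives are continuous in $(t,s,z)$ with values in $\calS$, and their seminorms grow at most polynomially in $z$. So both integrals are continuous in $(t,s)$, the first can be differentiated under the integral sign, and \eqref{eq:packet} gives \eqref{eq:param}. By the uniform bounds and Corollary \ref{cor:spaces}(ii), strong continuity and the integrated form of \eqref{eq:param} extend to $u\in M^{m,p}$ by density.
\end{proof}

\section{Modulation Space Well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Existence.} We allow any initial time $s\in[0,T]$. Let $u_0\in M^{m,p}$, and let $C$ bound the norm of $K$ on this space. Define
\[
v_0(t):=K(t,s)u_0,\qquad v_{n+1}(t):=\int_s^tK(t,\tau)v_n(\tau)\,d\tau .
\]
By induction, $\|v_n(t)\|\le C^{n+1}|t-s|^n\|u_0\|/n!$. Hence $v:=\sum_nv_n$ converges in $C([0,T],M^{m,p})$, obeys $\|v(t)\|\le Ce^{CT}\|u_0\|$, and solves
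\[
v(t)=K(t,s)u_0+\int_s^tK(t,\tau)v(\tau)\,d\tau .
\]
Put
\[
u(t):=P(t,s)u_0+\int_s^tP(t,\tau)v(\tau)\,d\tau .
\]
By Proposition \ref{prop:param}, $u$ has the stated regularity and satisfies the stated bound. Moreover, $u(s)=u_0$ and
\[
(\partial_t+iH(t))u=-K(t,s)u_0+v(t)-\int_s^tK(t,\tau)v(\tau)\,d\tau=0 .
\]

\emph{Uniqueness.} Let $u\in W^{1,1}([0,T],M^{m-2,p})$ be a solution with $u(0)=0$. Fix $s\in[0,T]$ and $\phi_0\in\calS$, and let $\phi$ be the solution just constructed with $\phi(s)=\phi_0$. The construction does not depend on the weight, so $\phi\in C^1([0,T],\calS)$. The function $\la\phi(t),u(t)\ra$ is absolutely continuous, and its derivative is $i\la H\phi,u\ra-i\la\phi,Hu\ra=0$. Thus $\la\phi_0,u(s)\ra=0$ for all $\phi_0\in\calS$, that is, $u(s)=0$.
\end{proof}

\begin{rem}
Condition \eqref{eq:second} enters only through Lemma \ref{lem:path}. It can therefore be dropped for first-order symbols with $|\partial_\eta h|\lesssim\la y\ra$, for which that lemma is trivial. It can also be dropped for constant $B$, since the integral in \eqref{eq:dtheta} then vanishes.
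\end{rem}

\section{Extension to Time-dependent Magnetic Fields}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Both $A(t)$ and $\dot A(t)$ satisfy \eqref{eq:A}, uniformly in $t$. So Sections \ref{sec:prelim}--\ref{sec:mod} apply at each fixed time with uniform constants. In particular, $M^{m,p}_{A(t)}=M^{m,p}$. Define $h_A$ and $\rho_x$ at time $t$ by means of $A(t)$.

In the rest of the proof, the potential is differentiated along a trajectory in only two places. In \eqref{eq:acc}, $\dot\xi$ gains the term $-\dot A(t;x)$, which is $O(\la z\ra)$. The right-hand side of \eqref{eq:dtheta} gains the term
\[
-\int_s^t\big(\dot A_j(\tau;x^\tau+w)-\dot A_j(\tau;x^\tau)\big)\,d\tau,
\]
which is $O(\la w\ra)$ together with all its $w$-derivatives. Hence Lemmas \ref{lem:path} and \ref{lem:packet} remain valid, and the remaining steps are unchanged.
\end{proof}

\section{The Role of the Second-order Condition}\label{sec:printed}

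This section uses Sections \ref{sec:prelim}--\ref{sec:mod} only, and does not assume \eqref{eq:second}.

\subsection{The case $p=2$}
We use a standard commutator argument, in the spirit of \cite{FL}. Let $\Lambda:=1+|y|^2+|D|^2$. The space $M^{2,2}$ is the domain of $\Lambda$ in $L^2$, and $\|u\|_{M^{2,2}}\simeq\|\Lambda u\|_{L^2}$; see \cite{BCG}. It embeds compactly into $L^2$.

\begin{proof}[Proof of Theorem \ref{thm:printed}(i)]
We have $\pi_z^{-1}\Lambda\pi_z=|z|^2+2x\cdot w+2\zeta\cdot D+\Lambda$. Both this operator and, by \eqref{eq:taylor}, $\pi_z^{-1}H(t)\pi_z$ are the sum of a scalar and an operator of size $O(\la z\ra)$ on $\calS$. The scalars drop out of the commutator, so $[\Lambda,H(t)]\pi_zg=\pi_zf_z$ with $f_z=O(\la z\ra^2)$ in $\calS$. Lemma \ref{lem:synth} gives $\|[\Lambda,H(t)]u\|_{L^2}\lesssim\|\Lambda u\|_{L^2}$.

Let $\Pi_n$ be the spectral projection of $\Lambda$ onto $[0,n]$. Its range is spanned by finitely many Hermite functions. In this range, solve $i\partial_tu_n=\Pi_nH(t)u_n$ with $u_n(0)=\Pi_nu_0$. Since $H(t)$ is symmetric,
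\[
\frac d{dt}\|\Lambda u_n\|_{L^2}^2=2\operatorname{Im}\la\Lambda u_n,[\Lambda,H]u_n\ra\lesssim\|\Lambda u_n\|_{L^2}^2 .
\]
Gronwall's inequality and Corollary \ref{cor:spaces}(ii) yield
\[
\|\Lambda u_n(t)\|_{L^2}+\|\partial_tu_n(t)\|_{L^2}\lesssim\|\Lambda u_0\|_{L^2}.
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges in $C([0,T],L^2)$. The limit $u$ is Lipschitz in $L^2$ and satisfies $\|\Lambda u(t)\|_{L^2}\lesssim\|\Lambda u_0\|_{L^2}$ for all $t$. Testing against Hermite functions shows that it solves \eqref{eq:CP}. Finally, $H(t)$ is symmetric on $M^{2,2}$ by density. So every solution in the class of $(\mathrm W_2)$ has constant $L^2$ norm, which gives uniqueness.
\end{proof}

\subsection{A counterexample for $p\ne2$}
Condition \eqref{eq:printed} allows $h$ to be affine in $\eta$ on large balls. A packet with frequency in such a ball can be driven $N$ times around a circle. It then picks up $N$ times the enclosed magnetic flux as a phase, and these phases are not uniformly bounded multipliers on $M^p$.

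\begin{proof}[Proof of Theorem \ref{thm:printed}(ii)]
Let $\omega$ be a smooth function with compact support in the open unit ball of $\R^d$, with $0\le\omega\le1$ and $\omega(y)=1$ for $|y|\le\frac12$.

\emph{The field.} Put
\[
A(y):=\omega(y/4)\,y_1^2\,(-y_2,y_1,0,\dots,0),\qquad B_{jk}:=\partial_jA_k-\partial_kA_j .
\]
Since $y\cdot A(y)=0$, we have $-\sum_ksy_kB_{jk}(sy)=\frac d{ds}\big(sA_j(sy)\big)$. So $A$ is the transversal gauge of the compactly supported field $B$, and Assumption \ref{as:B} holds. For $|y|\le2$ we have $B_{12}(y)=4y_1^2$.

\emph{The symbol.} Let $\gamma_N(t):=(\cos Nt,\sin Nt,0,\dots,0)$ and $\eta_k:=4^{k+1}e_1$. Choose integers $1\le n_k\le k$ that take every positive integer value infinitely often. Define
\[
h(t;\eta):=|\eta|^2+\sum_{k\ge1}\omega\Big(\frac{\eta-\eta_k}{4^k}\Big)\Big(|\eta_k|^2+\dot\gamma_{n_k}(t)\cdot(\eta-\eta_k)-|\eta|^2\Big).
\]
The $k$-th term is supported in $3\cdot4^k\le|\eta|\le5\cdot4^k$, so the supports are disjoint. We have $|\dot\gamma_{n_k}|+|\ddot\gamma_{n_k}|\le k+k^2\le4^k$. Hence $\partial_\eta^\alpha$ applied to the $k$-th term, or to its time derivative, is $O(4^{k(2-|\alpha|)})$, and Assumption \ref{as:h} holds. On the $k$-th support, $h$ is a convex combination of $|\eta|^2$ and
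\[
|\eta_k|^2+\dot\gamma_{n_k}\cdot(\eta-\eta_k)\ge15\cdot16^k\ge\tfrac35|\eta|^2 .
\]
So \eqref{eq:printed} holds with $c=\frac35$.

\emph{Approximate solutions.} Fix $N$ and a smooth $f$ with compact support in the open unit ball. Define $\psi$ by
\[
\psi(t,\gamma_N(t)+w):=\exp\Big(i\int_0^t\dot\gamma_N(\tau)\cdot A(\gamma_N(\tau)+w)\,d\tau\Big)f(w).
\]
It solves $i\partial_t\psi=\dot\gamma_N\cdot(D-A)\psi$. By Green's theorem, the exponential equals $e^{i\pi N(4w_1^2+1)}$ for $t=2\pi$ and $|w|\le1$.

Let $k\to\infty$ along the indices with $n_k=N$, and put $\phi_k:=e^{i\eta_k\cdot y-it|\eta_k|^2}\psi$. Then
\begin{gather*}
(\partial_t+iH)\phi_k=ie^{i\eta_k\cdot y-it|\eta_k|^2}\Op^A(r_k)\psi,\\
r_k(t;\eta):=h(t;\eta_k+\eta)-|\eta_k|^2-\dot\gamma_N(t)\cdot\eta .
\end{gather*}
The symbol $r_k$ vanishes for $|\eta|\le4^k/2$, and its derivatives of order at least two are bounded uniformly in $k$. Thus $|\partial^\alpha r_k|\lesssim4^{-k}\la\eta\ra^3$ for all $\alpha$. By Lemma \ref{lem:S}, $\Op^A(r_k)\psi\to0$ in $\calS$, uniformly in $t\in[0,2\pi]$.

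\emph{The contradiction.} Suppose that $(\mathrm W_p)$ holds for $T=2\pi$, and let $p'$ be the conjugate exponent. Let $u_k$ be the solution with $u_k(0)=\phi_k(0)$. We integrate the identity $\frac d{dt}\la\phi_k,u_k\ra=\la(\partial_t+iH)\phi_k,u_k\ra$ and apply H\"older's inequality on phase space. With $C$ independent of $k$, $N$ and $f$, this gives
\[
\|f\|_{L^2}^2\le C\|\phi_k(0)\|_{M^{2,p}}\Big(\|\phi_k(2\pi)\|_{M^{-2,p'}}+\int_0^{2\pi}\|(\partial_t+iH)\phi_k\|_{M^{-2,p'}}\,dt\Big).
\]
Multiplication of $v\in\calS$ by $e^{i\eta_k\cdot y}$ translates $|\calT v|$ by $(0,\eta_k)$. Hence $|\eta_k|^{-m}\|e^{i\eta_k\cdot y}v\|_{M^{m,r}}$ is $O(\|v\|_{M^{|m|,r}})$ and tends to $\|v\|_{M^r}$, for $1\le r\le\infty$. Letting $k\to\infty$ and using the translation invariance of $M^r$, we obtain
\begin{equation}\label{eq:contra}
\|f\|_{L^2}^2\le C\,\|f\|_{M^p}\,\big\|e^{4\pi iNw_1^2}f\big\|_{M^{p'}} .
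\end{equation}

Fix $f_0\ne0$ with the same support condition, and let $f_N^\pm:=e^{\pm4\pi iNw_1^2}f_0$. Van der Corput's lemma \cite[Chapter VIII, \S1.2]{St} bounds $|\int_a^be^{i\Phi}\sigma|$ by $C\lambda^{-1/2}(\|\sigma\|_{L^\infty}+\|\sigma'\|_{L^1})$ if $\Phi$ is real and $|\Phi''|\ge\lambda$. Applied in the variable $w_1$, it gives $\|\calT f_N^\pm\|_{L^\infty}=O(N^{-1/2})$. Since $\|\calT f_N^\pm\|_{L^2}=\|f_0\|_{L^2}$, it follows that $\|f^\pm_N\|_{M^r}\to0$ as $N\to\infty$ for every $r>2$.

Now take $f=f_0$ in \eqref{eq:contra} if $p<2$, and $f=f_N^-$ if $p>2$. In both cases the left-hand side equals $\|f_0\|_{L^2}^2>0$, while the right-hand side tends to zero. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGOR} \'A. B\'enyi, K. Gr\"ochenig, K. A. Okoudjou and L. G. Rogers, \emph{Unimodular Fourier multipliers for modulation spaces}, J. Funct. Anal. 246 (2007), 366--384.

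\bibitem{BCG} P. Boggiatto, E. Cordero and K. Gr\"ochenig, \emph{Generalized anti-Wick operators with symbols in distributional Sobolev spaces}, Integral Equations Operator Theory 48 (2004), 427--442.

\bibitem{CNR} E. Cordero, F. Nicola and L. Rodino, \emph{Gabor analysis for Schr\"odinger equations and propagation of singularities}, arXiv:1509.00837.

\bibitem{Doi94} S. Doi, \emph{On the Cauchy problem for Schr\"odinger type equations and the regularity of solutions}, J. Math. Kyoto Univ. 34 (1994), 319--328.

\bibitem{Doi05} S. Doi, \emph{Smoothness of solutions for Schr\"odinger equations with unbounded potentials}, Publ. Res. Inst. Math. Sci. 41 (2005), 175--221.

\bibitem{FL} W. G. Faris and R. B. Lavine, \emph{Commutators and self-adjointness of Hamiltonian operators}, Comm. Math. Phys. 35 (1974), 39--48.

\bibitem{FW} D. Frey and S. Weng, \emph{On the well-posedness of magnetic Schr\"odinger equations with unbounded potentials}, arXiv:2603.21962.

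\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of Time-Frequency Analysis}, Birkh\"auser, 2001.

\bibitem{IMP} V. Iftimie, M. M\u antoiu and R. Purice, \emph{Magnetic pseudodifferential operators}, Publ. Res. Inst. Math. Sci. 43 (2007), 585--623.

\bibitem{KKI} K. Kato, M. Kobayashi and S. Ito, \emph{Estimates on modulation spaces for Schr\"odinger evolution operators with quadratic and sub-quadratic potentials}, J. Funct. Anal. 266 (2014), 733--753.

\bibitem{KM} K. Kato and R. Muramatsu, \emph{Estimates on modulation spaces for Schr\"odinger operators with time-dependent sub-linear vector potentials}, arXiv:2201.11896.

\bibitem{MP} M. M\u antoiu and R. Purice, \emph{The magnetic Weyl calculus}, J. Math. Phys. 45 (2004), 1394--1417.

\bibitem{Mi} S. Mizohata, \emph{On the Cauchy Problem}, Academic Press, 1985.

\bibitem{Sm} H. F. Smith, \emph{A parametrix construction for wave equations with $C^{1,1}$ coefficients}, Ann. Inst. Fourier 48 (1998), 797--835.

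\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{Ta} D. Tataru, \emph{Phase space transforms and microlocal analysis}, in: Phase Space Analysis of Partial Differential Equations, Vol. II, Scuola Norm. Sup., Pisa, 2004, 505--524.

\bibitem{Ya} K. Yajima, \emph{Schr\"odinger evolution equations with magnetic fields}, J. Analyse Math. 56 (1991), 29--76.

\end{thebibliography}

\end{document}
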